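\documentclass[preprint,pre,12pt]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Determinantal level statistics of barrier billiard random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantisation of a barrier billiard leads to a random unitary matrix built from $N$ phases and $N$ real coordinates. Its spectral statistics has been conjectured to be semi-Poisson. It is proved that this matrix is exactly solvable when the coordinates are random with a suitable distribution. The main results are (i) the joint eigenvalue density and all correlation functions at every $N$, and (ii) the large $N$ limit, which is a determinantal process with an explicit kernel. The same limit holds when the coordinates are cosines of independent uniform angles. It has the compressibility, the repulsion exponents and the exponential decay rate of the semi-Poisson law, but it is a different process.
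\end{abstract}

\maketitle

\section{Introduction}

The levels of a quantum billiard are expected to follow the Poisson statistics if the classical motion is integrable \cite{berry_tabor} and the Wigner-Dyson statistics if it is chaotic \cite{bgs}. Pseudo-integrable polygons \cite{richens_berry} belong to neither class. Their spectra are usually compared with the semi-Poisson law \cite{gerland}, obtained by deleting every second point of a Poisson sequence \cite{daisy}:
\begin{equation}
P_n^{\rm sp}(s)=\frac{2^{2n+2}}{(2n+1)!}s^{2n+1}e^{-2s},\qquad R_2^{\rm sp}(s)=1-e^{-4|s|},\qquad \chi^{\rm sp}=\frac12 .
\label{sp}
\end{equation}
Here $P_n$ is the density of the distance between two levels with $n$ levels in between, $R_2$ is the two-point function, and $\chi$ is the compressibility.

A basic example is the rectangle with a barrier \cite{wiersig}. Using the Wiener-Hopf method and a random phase assumption, Bogomolny \cite{BB1} reduced it to the $N\times N$ unitary matrix
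\begin{equation}
B_{nm}=e^{i\Phi_n}S_{nm},\qquad S_{nm}=\frac{L_nL_m}{x_n+x_m},\qquad L_m^2=2x_m\prod_{j\ne m}\frac{x_m+x_j}{x_m-x_j}.
\label{B}
\end{equation}
The phases $\Phi_n$ are independent and uniform, $L_m>0$, and the coordinates obey
\begin{equation}
x_1>-x_2>x_3>\ldots>(-1)^{N+1}x_N>0 .
\label{order}
\end{equation}
Three kinds of evidence connect this matrix with \eqref{sp}:
\begin{itemize}
\item A Wigner-type surmise, meant for any coordinates obeying \eqref{order}, and numerical data for regular and random coordinates \cite{BB1,BB2}.
\item The value $\chi=1/2$, found in the diagonal approximation \cite{BB3}.
\item A heuristic comparison \cite{BB4} with a compact Ruijsenaars-Schneider model, whose eigenvalue distribution is known when its coordinates are random \cite{lax}.
\end{itemize}
Matrix \eqref{B} belongs to a non-compact model. As noted in \cite{BB4}, no compactification of it with computable correlation functions had been found.

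This paper provides one. As $B$ does not depend on the scale of the coordinates, we put $x_1=1$ whenever convenient. Two ensembles are considered, both with coordinates independent of the phases.

\emph{Ensemble I.} The coordinates have the distribution
\begin{equation}
d\mu_N=\frac1{Z_N}\prod_{m=2}^N\frac{dx_m}{1-x_m}
\label{mu}
\end{equation}
on the domain \eqref{order} with $x_1=1$.

\emph{Ensemble II.} One takes $x_m=(-1)^{m+1}\cos\alpha_m$, where $\alpha_1<\ldots<\alpha_N$ are $N$ independent uniform angles in $(0,\pi/2)$, arranged in increasing order.

The second choice has a physical motivation. In the billiard $|x_m|$ is the longitudinal momentum $k\cos\alpha_m$ of a mode. The number of modes per unit angle is proportional to $\cos\alpha$, and their phases grow with $k$ at a rate proportional to $1/\cos\alpha$. So the levels are spread uniformly over directions. All modes contribute equally to the density of eigenphases of $B$, so it is uniform angles that reproduce this isotropy.

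The following statements are proved below.
\begin{itemize}
\item[(i)] In ensemble I, for every $N\ge2$, the eigenphases of $B$ have the joint density
\begin{equation}
\mathcal P_N(\theta_1,\ldots,\theta_N)=\frac{-1}{N!\,(2\pi)^NF_{N-1}}
\det\begin{pmatrix}0&\mathbf 1^T\\ \mathbf 1&\big[\ln(1+e^{i(\theta_a-\theta_b)})\big]_{a,b=1}^N\end{pmatrix}.
\label{jpdf}
\end{equation}
Here $\mathbf 1$ is a column of ones and $F_{N-1}$ is the coefficient of $\lambda^{N-1}$ in
\begin{equation}
F(\lambda)=\prod_{k\ge1}\Big(1+\frac{(-1)^{k-1}\lambda}{k}\Big)=\frac{\sqrt\pi}{\Gamma(\frac{1+\lambda}2)\,\Gamma(1-\frac\lambda2)} .
\label{F}
\end{equation}
\item[(ii)] In both ensembles the unfolded eigenphases $N\theta_a/2\pi$ converge in distribution to the point process with correlation functions
\begin{equation}
R_m(s_1,\ldots,s_m)=\det\big[K(s_a-s_b)\big]_{a,b=1}^m,\qquad K(s)=\int_0^\infty\frac{e^{2\pi i\xi s}}{1+\pi^2\xi^2/4}\,d\xi .
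\label{K}
\end{equation}
The convergence also holds, in probability, when the coordinates are frozen and only the phases are averaged.
\item[(iii)] For this process $\chi=1/2$, $P_n(s)\sim C_ns^{2n+1}$ with $C_n>0$ as $s\to0$, and $\int_s^\infty P_n=e^{-2s+o(s)}$, as for \eqref{sp}. But $R_2(s)\sim8|s|$ instead of $4|s|$.
\end{itemize}
The deterministic coordinates of the billiard itself are not covered by these statements.

In Section~\ref{two} the parameters of $B$ are traded for the spectra of $B$ and of a smaller matrix of the same type. The second spectrum is integrated out in Section~\ref{joint}, which gives (i). Sections~\ref{limit} and~\ref{properties} prove (ii) and (iii). The Jacobian and the asymptotic estimates are worked out in the Appendices.

\section{Two-spectra approach to the barrier billiard matrix}\label{two}

We start from an algebraic identity. Let $y_1,\ldots,y_M$ be distinct complex numbers with $y_a+y_b\neq0$ for all $a,b$. Then
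\begin{equation}
\prod_b\frac{t+y_b}{t-y_b}=1+\sum_b\frac{\ell_b^2}{t-y_b},\qquad \ell_a^2=2y_a\prod_{b\ne a}\frac{y_a+y_b}{y_a-y_b}.
\label{fractions}
\end{equation}
Evaluate this function and its derivative at $t=-y_a$, and the function at $t=0$. For the matrix $\Sigma_{ab}=\ell_a\ell_b/(y_a+y_b)$ this gives
\begin{equation}
\Sigma\ell=\ell,\qquad \Sigma^2=1,\qquad \mathrm{Tr}\,\Sigma=\tfrac12\big(1-(-1)^M\big).
\label{cauchy}
\end{equation}
In particular $SL=L$ and $S^2=1$.

Let $x_1=1$. Define $B'$ by \eqref{B} with the $N-1$ coordinates $-x_2,\ldots,-x_N$ and the same phases $\Phi_2,\ldots,\Phi_N$. Then
\[
L'_m=g_mL_m,\qquad S'_{nm}=-g_ng_mS_{nm},\qquad g_m=\sqrt{\frac{1-x_m}{1+x_m}} .
\]
The matrix $B$ is similar to the symmetric unitary matrix $U=e^{i\Phi/2}Se^{i\Phi/2}$. Put $v=e^{i\Phi/2}L$ and define $U'$, $v'$ in the same way. Let
\[
X=\mathrm{diag}(x_1,\ldots,x_N),\qquad X'=-\mathrm{diag}(x_2,\ldots,x_N).
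\]
Let $Y$ be the $N\times(N-1)$ matrix, with columns labelled by $2,\ldots,N$, whose only non-zero elements are $Y_{mm}=\sqrt{1-x_m^2}$. In dimension $M=2N-1$ introduce
\[
\hat X=\begin{pmatrix}X&Y\\Y^T&X'\end{pmatrix},\qquad \hat U=\begin{pmatrix}U&0\\0&U'\end{pmatrix},\qquad \hat v=\begin{pmatrix}v\\v'\end{pmatrix}.
\]
Since $\sqrt{1-x_m^2}=g_m(1+x_m)=(1-x_m)/g_m$, multiplication of the blocks gives
\begin{equation}
\hat X\hat U+\hat U\hat X=\hat v\hat v^T,\qquad \hat X^2=1,\qquad \hat X\hat v=\hat v,\qquad \hat U\,\overline{\hat v}=\hat v .
\label{algebra}
\end{equation}
Hence $\hat X\hat U\hat X=-\hat U+\hat v\hat v^T$, and
\begin{equation}
\det(t+\hat U)=\det(t-\hat U+\hat v\hat v^T).
\label{rankone}
\end{equation}

Denote the eigenvalues of $U$ by $z_a=e^{i\theta_a}$ and those of $U'$ by $w_j=e^{i\varphi_j}$. The combined list is $\zeta_a=e^{i\vartheta_a}$, $a=1,\ldots,M$. Both blocks have real orthonormal eigenvectors $\psi_a$. By the last relation in \eqref{algebra} their signs can be chosen so that
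\[
u_a\equiv\psi_a\cdot\hat v=r_ae^{i\vartheta_a/2},\qquad r_a\ge0 .
\]
Primes will mark the quantities that belong to $U'$. In the eigenbasis the first relation in \eqref{algebra} reads
\begin{equation}
(\zeta_a+\zeta_b)\hat X_{ab}=u_au_b .
\label{dual}
\end{equation}

Call the parameters $(x,\Phi)$ generic if the $\zeta_a$ are distinct, all $z_a+z_b$ and $w_i+w_j$ are non-zero, and the matrix $A_{jm}=\psi'_j(m)^2$ is invertible. These conditions state that a discriminant, two resultants and $\det[(U'^k)_{mm}]$, $k=0,\ldots,N-2$, do not vanish. All are real-analytic functions on a connected domain. When every ratio $x_{m+1}/x_m$ tends to zero, $S$ and $S'$ tend to $\mathrm{diag}((-1)^{m+1})$ and $\mathrm{diag}((-1)^m)$, and the conditions hold for almost all phases. So almost all parameters are generic.

For generic parameters all $r_a$ are positive, since otherwise \eqref{dual} would give a zero row in $X$ or $X'$. Comparing \eqref{rankone} with \eqref{fractions} yields
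\begin{equation}
r_a^2=2\prod_{b\neq a}\frac{\zeta_a+\zeta_b}{\zeta_a-\zeta_b},\qquad
\prod_a\frac{t+\zeta_a}{t-\zeta_a}=\sum_a\frac{r_a^2}{2}\,\frac{t+\zeta_a}{t-\zeta_a}.
\label{r}
\end{equation}
The constant term in the second formula is fixed by $t=0$. The first formula shows that also $z_a+w_j\ne0$. For $t=e^{i\vartheta}$ the last sum is $-i$ times a function that is strictly monotone between its poles. Therefore \emph{exactly one antipode $-\zeta_b$ lies between any two neighbouring points $\zeta_a$.} We call such configurations interlacing.

Introduce the notation
\[
\Delta_\pm(z)=\prod_{a<b}|z_a\pm z_b|,\qquad \Delta_\pm(z,w)=\prod_{a,j}|z_a\pm w_j|,\qquad
\mathcal C(z,w)=\frac{\Delta_-(z)\Delta_-(w)}{\Delta_-(z,w)} .
\]
It is proved in Appendix~\ref{jacobian} that, up to null sets, the map from $(x,\Phi)$ to the pair of unordered spectra is a bijection onto the interlacing configurations, and that
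\begin{equation}
\prod_{m=2}^N\frac{dx_m}{1-x_m}\prod_{m=1}^Nd\Phi_m=\mathcal C(z,w)\prod_{a=1}^Nd\theta_a\prod_{j=1}^{N-1}d\varphi_j .
\label{key}
\end{equation}
Thus in ensemble I the two spectra form an interlacing gas of opposite logarithmic charges.

The use of an action-angle map \cite{ruijsenaars} to find an eigenvalue density is due to Bogomolny, Giraud and Schmit \cite{lax}. The use of two interlacing spectra as variables resembles Anderson's proof of the Selberg integral \cite{anderson}.

\section{Joint distribution of eigenvalues}\label{joint}

According to \eqref{key},
\begin{equation}
\mathcal P_N(\theta)=\frac{I(\theta)}{N!(2\pi)^NZ_N},\qquad I(\theta)=\frac1{(N-1)!}\int\mathcal C(z,w)\,\Theta(z,w)\,d^{N-1}\varphi ,
\label{I}
\end{equation}
where $\Theta$ is the indicator of interlacing. We write the integrand as a determinant times a Pfaffian and integrate in the manner of de Bruijn \cite{debruijn}. In this Section $\pm$ denotes signs that depend only on $N$. Let $\varepsilon$ be the sign of the permutation that orders the angles $\vartheta_a\in[0,2\pi)$.

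Put $q(\delta)=\frac12\cot\frac\delta2$, so that $q(\theta_a-\varphi_j)=\frac i2+\frac{iw_j}{z_a-w_j}$. Cauchy's formula gives
\begin{equation}
\det\big[\,\mathbf 1\,\big|\,q(\theta_a-\varphi_j)\big]=\pm\frac{\prod_{a<b}2\sin\frac{\theta_b-\theta_a}2\prod_{i<j}2\sin\frac{\varphi_j-\varphi_i}2}{\prod_{a,j}2\sin\frac{\varphi_j-\theta_a}2}=\pm\,\varepsilon\,\mathcal C .
\label{cot}
\end{equation}

Next let $\sigma(\delta)$ be the $2\pi$-periodic function equal to $\delta/2\pi$ on $(-\pi,\pi)$. We claim that
\begin{equation}
\Pi\equiv\mathrm{Pf}\begin{pmatrix}[\sigma(\vartheta_b-\vartheta_a)]_{a,b=1}^M&\mathbf 1\\-\mathbf 1^T&0\end{pmatrix}=\pm\,\varepsilon\,\Theta .
\label{pf}
\end{equation}
By antisymmetry it is enough to consider ordered angles. Row and column operations with the border remove the linear part of $\sigma$. For $a<b$ they leave the element $-1$ if $\vartheta_b-\vartheta_a>\pi$ and $0$ otherwise. So $\Pi$ can change only when a point crosses an antipode.

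If interlacing fails, two neighbouring points have no antipode between them. They can be moved together without changing $\Pi$, and hence $\Pi=0$. If it holds, each open half-circle starting at a point contains $N-1$ other points. The non-zero elements are then those with $b-a\geq N$. The index $N$ can be paired only with the border, and what remains is the determinant of a triangular matrix with diagonal elements $-1$. This proves \eqref{pf}.

Expand \eqref{cot} along its first column. As $\Pi$ is antisymmetric in the $\varphi_j$, the remaining determinant can be replaced by its diagonal term:
\begin{equation}
I(\theta)=\pm\sum_{c=1}^N(-1)^c\int\Pi\big(\theta,(\varphi_a)_{a\ne c}\big)\prod_{a\neq c}q(\theta_a-\varphi_a)\,d\varphi_a .
\label{expanded}
\end{equation}
Each integral converges absolutely if $z_a^2\neq z_b^2$ for $a\ne b$. Indeed, when $\varphi_a$ is close to $\theta_a$, interlacing forces another variable into the arc between $\varphi_a+\pi$ and $\theta_a+\pi$. That variable is far from all poles, and different $a$ require different variables. Integration over it gives the factor $|\varphi_a-\theta_a|$, which cancels the pole.

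We may therefore replace $q$ by $q_\rho(\delta)=\sum_{k\geq1}\rho^k\sin k\delta$, which obeys $|q_\rho|\le|q|$, and let $\rho\uparrow1$ at the end. Every index occurs once in each term of a Pfaffian, so the integrations act on the separate matrix elements. One has
\[
\sigma(\delta)=\frac1\pi\sum_{k\ge1}\beta_k\sin k\delta,\qquad \ln(1+e^{i\delta})=\sum_{k\geq1}\beta_ke^{ik\delta},\qquad \beta_k=\frac{(-1)^{k-1}}k .
\]
Write $\ln(1+e^{i(\theta_b-\theta_a)})=P_{ab}+iQ_{ab}$ with real $P$ and $Q$. Then $\sigma(\theta_b-\theta_a)=Q_{ab}/\pi$, and as $\rho\uparrow1$
\begin{align*}
\int q_\rho(\theta_b-\varphi)\,\sigma(\varphi-\theta_a)\,d\varphi&\to-P_{ab},\\
\iint q_\rho(\theta_a-\varphi)\,q_\rho(\theta_b-\varphi')\,\sigma(\varphi'-\varphi)\,d\varphi\,d\varphi'&\to\pi Q_{ab}.
\end{align*}
The border elements of the integrated indices vanish because $\int q_\rho=0$. The alternating sum over $c$ in \eqref{expanded} is the expansion of a Pfaffian along a second border, attached to the integrated indices only. Consequently
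\[
I(\theta)=\pm\,\mathrm{Pf}\begin{pmatrix}\tilde Q/\pi&-\tilde P\\ \tilde P&\pi\tilde Q\end{pmatrix},\qquad
\tilde P=\begin{pmatrix}0&\mathbf 1^T\\ \mathbf 1&P\end{pmatrix},\qquad \tilde Q=\begin{pmatrix}0&0\\0&Q\end{pmatrix}.
\]
Since $\tilde P$ is symmetric and $\tilde Q$ is antisymmetric, the square of this Pfaffian equals $\det(\tilde P+i\tilde Q)^2$ identically in the matrix elements. Hence $I=\pm\det(\tilde P+i\tilde Q)$, which is the determinant in \eqref{jpdf} up to transposition.

It remains to normalise. The Cauchy-Binet formula gives
\begin{equation}
-\det(\tilde P+i\tilde Q)=\sum_{0=k_0<k_1<\ldots<k_{N-1}}\beta_{k_1}\cdots\beta_{k_{N-1}}\big|\det[e^{ik_j\theta_a}]\big|^2 .
\label{slater}
\end{equation}
This series, and those derived from it, are understood with $\beta_k$ replaced by $\rho^k\beta_k$ and $\rho\uparrow1$. The left-hand side then converges in $L^1$, because $\ln(1+\rho e^{i\delta})$ converges in every $L^p$ with $p<\infty$. The integral of \eqref{slater} is $N!(2\pi)^NF_{N-1}$. This proves \eqref{jpdf} and shows that $Z_N=|F_{N-1}|$.

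As an example, for $N=2$ the density is proportional to $-\ln|\cos\frac12(\theta_1-\theta_2)|$ and $Z_2=\ln2$.

\section{Limit of large matrix dimension}\label{limit}

After normalisation, a squared determinant in \eqref{slater} has the $m$-point function
\[
\det\Big[\frac1{2\pi}\sum_{k\ge0} n_ke^{ik(\theta_a-\theta_b)}\Big]_{a,b=1}^m ,
\]
where $n_k=1$ for the frequencies present and $n_k=0$ otherwise. This expression is affine in each $n_k$. Summing it over $n_k\in\{0,1\}$, $k\geq1$, with weights $(\lambda\beta_k)^{n_k}$ produces the factor $F(\lambda)$ and replaces $n_k$ by $\lambda\beta_k/(1+\lambda\beta_k)$. The correlation functions of ensemble I are thus
\begin{equation}
R_m^{(N)}=\frac1{F_{N-1}}\oint\frac{d\lambda}{2\pi i}\,\frac{F(\lambda)}{\lambda^N}\det\big[K_\lambda(\theta_a-\theta_b)\big]_{a,b=1}^m,\qquad
K_\lambda(\theta)=\frac1{2\pi}\sum_{k=0}^\infty\frac{\lambda\,e^{ik\theta}}{\lambda-(-1)^kk}.
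\label{finite}
\end{equation}
The contour is any circle of non-integer radius centred at $0$, and $\theta_a-\theta_b\neq\pi$ modulo $2\pi$. The limit $\rho\uparrow1$ is uniform on the contour, because the regularised coefficients equal $\lambda\rho^k\beta_k+O(k^{-2})$.

For large $N$ the integral is dominated by two saddle points, $\lambda\approx\pm2iN/\pi$. The coefficients of the kernel split as
\begin{equation}
\frac{\lambda}{\lambda-(-1)^kk}=\frac{\lambda^2}{\lambda^2-k^2}+(-1)^k\frac{\lambda k}{\lambda^2-k^2}.
\label{split}
\end{equation}
At both saddle points the first term tends to $1/(1+\pi^2\xi^2/4)$ with $\xi=k/N$. The second term oscillates and matters only near $\theta=\pi$.

The estimates of Appendix~\ref{estimates} turn this into two statements. First, the unfolded correlation functions converge to \eqref{K}, uniformly on compact sets. Second, for two windows separated by a fixed angle other than $0$ or $\pi$, they converge to the product of two such expressions.

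The Fourier transform of $K$ lies between $0$ and $1$, so \eqref{K} defines a point process $\Xi$ \cite{macchi,soshnikov}. Its correlation functions are bounded by $1$ and therefore determine it. By the method of moments the eigenphases converge in distribution to $\Xi$, and two separated windows converge to independent copies of it.

Let $\Xi_N^\theta$ be the configuration of points $N(\theta_a-\theta)/2\pi$ with $\theta_a-\theta\in(-\pi,\pi]$. For a bounded functional $G$, continuous in the vague topology, put
\[
\overline G=\frac1{2\pi}\int_0^{2\pi}G(\Xi_N^\theta)\,d\theta .
\]
By dominated convergence the first two moments of $\overline G$ tend to $\langle G(\Xi)\rangle$ and $\langle G(\Xi)\rangle^2$. So in ensemble I
\begin{equation}
\overline G\longrightarrow\langle G(\Xi)\rangle\quad\text{in probability}.
\label{self}
\end{equation}

It is also shown in Appendix~\ref{estimates} that events whose probability tends to zero in ensemble I have the same property in ensemble II. Hence \eqref{self} holds in both ensembles: the spectrum of a single large matrix displays the limiting statistics.

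Finally, a common shift of the phases rotates the spectrum. At fixed coordinates one has therefore $\langle G(\Xi_N^0)\rangle_\Phi=\langle\overline G\rangle_\Phi$, and this converges in probability to $\langle G(\Xi)\rangle$. Statement (ii) follows.

\section{Properties of the limiting statistics}\label{properties}

The semi-Poisson process is itself determinantal. It is Macchi's renewal process with kernel $e^{-2|s|}$ \cite{macchi,soshnikov}. The Fourier transforms of the two kernels are
\begin{equation}
f^{\rm sp}(\xi)=\frac1{1+\pi^2\xi^2}\quad(\xi\in\mathbb R),\qquad f(\xi)=\frac1{1+\pi^2\xi^2/4}\quad(\xi>0),
\label{symbols}
\end{equation}
with $f(\xi)=0$ for $\xi<0$. They are rearrangements of each other. This explains both the similarities and the differences found below.

\emph{Two-point correlations.} For $s>0$ the integral \eqref{K} is tabulated \cite{gr}:
\[
K(s)=e^{-4s}+\frac i\pi\big[e^{-4s}\,\mathrm{Ei}(4s)-e^{4s}\,\mathrm{Ei}(-4s)\big].
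\]
Hence
\begin{equation}
R_2(s)=1-e^{-8s}-\frac1{\pi^2}\big[e^{-4s}\,\mathrm{Ei}(4s)-e^{4s}\,\mathrm{Ei}(-4s)\big]^2 .
\label{R2}
\end{equation}
At small distances $R_2=8s+O(s^2\ln^2s)$. At large distances $1-R_2\sim1/(4\pi^2s^2)$. Both differ from \eqref{sp}.

The form factor is $\mathcal K(\tau)=1-\int f(\xi)f(\xi+\tau)\,d\xi$. With $c=\pi|\tau|/2$, partial fractions give
\begin{equation}
\mathcal K(\tau)=1-\frac{2}{\pi(4+c^2)}\Big[\pi-\arctan c-\frac{\ln(1+c^2)}c\Big]=\frac12+\frac{|\tau|}2+O(\tau^2).
\end{equation}
Let $\mathcal N(T)$ be the number of levels in an interval of length $T$. Since $\int|K|^2=\int f^2=1/2$ and $K(s)=i/(2\pi s)+O(s^{-3})$,
\begin{equation}
\mathrm{Var}\,\mathcal N(T)=T-2\int_0^T(T-s)|K(s)|^2ds=\frac T2+\frac{\ln T}{2\pi^2}+O(1).
\label{variance}
\end{equation}
So $\chi=1/2$ exactly.

\emph{Small spacings.} The function $R_m$ is the Gram determinant of the exponentials $e^{2\pi i\xi s_j}$ in $L^2(f\,d\xi)$. They have unit norm, so adding a point cannot increase it. The first two inclusion-exclusion bounds then give
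\[
P_n(s)=(1+O(s))\int_{0<s_1<\ldots<s_n<s}R_{n+2}(0,s_1,\ldots,s_n,s)\,d^ns .
\]
Put $s_j=st_j$, with $t_0=0$ and $t_{n+1}=1$. Replace every exponential except the first by its difference with the preceding one. The scalar products of these differences with the first exponential are $O(s|\ln s|)$. Their mutual scalar products, divided by $s$, converge boundedly to
\[
\mathcal G_{jl}=\frac4{\pi^2}\int_0^\infty d_j(\xi)\overline{d_l(\xi)}\,\frac{d\xi}{\xi^2},\qquad d_j(\xi)=e^{2\pi i\xi t_j}-e^{2\pi i\xi t_{j-1}},
\]
as is seen by rescaling $\xi\to\xi/s$. Therefore
\begin{equation}
P_n(s)\sim C_ns^{2n+1},\qquad C_n=\int_{0<t_1<\ldots<t_n<1}\det[\mathcal G_{jl}]_{j,l=1}^{n+1}\,d^nt .
\end{equation}
The $d_j$ are linearly independent, so $C_n>0$. In particular $C_0=8$. The exponents $2n+1$, obtained in \cite{BB1} by counting parameters, are thus exact for this process.

\emph{Counting statistics.} Let $K_T$ be the restriction of the operator $K$ to $[0,T]$. Then $\langle t^{\mathcal N(T)}\rangle=\det(1+(t-1)K_T)$ \cite{soshnikov}. We follow the standard Kac-Szeg\H{o} argument \cite{kac}.

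The block of $K$ that connects $[0,T]$ with its complement has squared Hilbert-Schmidt norm $O(\ln T)$. The difference $T\int f^j-\mathrm{Tr}\,K_T^j$ is a finite sum of traces that each contain two such blocks, so it is $O(\ln T)$ too. Approximate $y^{-1}\ln(1+(t-1)y)$ by polynomials on $0\le y\le1$. For every $t>0$ one obtains
\begin{equation}
\lim_{T\to\infty}\frac1T\ln\langle t^{\mathcal N(T)}\rangle=\int\ln\big(1+(t-1)f\big)\,d\xi=2(\sqrt t-1).
\label{counting}
\end{equation}
This quantity, like the cumulants of $\mathcal N(T)$ per unit length, depends only on the distribution of the values of $f$. By \eqref{symbols} it is the same as for the semi-Poisson law.

\emph{Large spacings.} If $\phi_j$ is an orthonormal eigenbasis of $K_T$, the eigenvalues are $\int f|\hat\phi_j|^2$, and $\sum_j|\hat\phi_j(\xi)|^2=T$. By Jensen's inequality the probability that $[0,T]$ is empty obeys
\[
\det(1-K_T)\ge\exp\Big(T\int\ln(1-f)\,d\xi\Big)=e^{-2T}.
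\]
The standard relation between spacing and counting distributions \cite{mehta} is
\[
\int_T^\infty(s-T)P_n(s)\,ds=\big\langle(n+1-\mathcal N(T))_+\big\rangle .
\]
For $0<t<1$ the right-hand side lies between $e^{-2T}$ and $(n+1)t^{-n}\langle t^{\mathcal N(T)}\rangle$. Applying \eqref{counting} and letting $t\to0$ shows that it equals $e^{-2T+o(T)}$. The left-hand side is the integral over $s>T$ of the decreasing function $\int_s^\infty P_n$. It follows that
\begin{equation}
\int_s^\infty P_n(s')\,ds'=e^{-2s+o(s)} .
\end{equation}
This completes the proof of (iii).

\section{Conclusion}

The barrier billiard matrix \eqref{B} has been solved exactly for the distribution of coordinates \eqref{mu}. The solution rests on the fact that the spectra of $B$ and of the matrix with one mode removed interlace with their antipodes and have a density of Cauchy type. For this distribution, and for independent uniform angles, the local limit is the determinantal process \eqref{K}.

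This process is not semi-Poisson. It shares with the semi-Poisson law the repulsion exponents, the exponential decay rate and the leading counting statistics, which explains why that law is a good approximation to it.

Two points remain outside the proof. The random phase assumption of \cite{BB1} is taken as the definition of the model. Also, the local limit has not been derived for the regular coordinates of the billiard or for the other choices tested numerically in \cite{BB1}. In view of the isotropy argument in the Introduction, we conjecture that \eqref{K} describes the levels of a generic symmetric barrier billiard.

\appendix

\section{Inverse spectral problem and the Jacobian}\label{jacobian}

\emph{Injectivity.} The two spectra determine $u_a$ through \eqref{r}. They therefore determine the real symmetric matrix
\[
X_0=\Big[\frac{u_au_b}{z_a+z_b}\Big]_{a,b=1}^N ,
\]
which is $X$ in the eigenbasis of $U$. Its eigenvalues are the $x_m$. If $e_m$ is the corresponding real unit eigenvector, then $(e_m\cdot u)^2=e^{i\Phi_m}L_m^2$. So the parameters are recovered.

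\emph{Surjectivity.} Take an interlacing configuration and define $r_a^2$ by the first formula in \eqref{r}:
\[
r_a^2=2(-1)^{N-1}\prod_{b\ne a}\cot\tfrac12(\vartheta_a-\vartheta_b).
\]
Exactly $N-1$ of the cotangents are negative, so $r_a^2>0$. Put $u_a=r_ae^{i\vartheta_a/2}$.

By \eqref{cauchy} the real symmetric $M\times M$ matrix $u_au_b/(\zeta_a+\zeta_b)$ is an involution with trace $1$. Its eigenspace with eigenvalue $1$ has dimension $N$. It must intersect the $N$-dimensional coordinate subspace labelled by the $z_a$. So the block $X_0$ has norm $1$ and an eigenvalue $1$.

Let $x_m$ be the eigenvalues of $X_0$, ordered by decreasing modulus. The product $\prod_{n,m}(x_n+x_m)$ is a rational function of $(z,w)$. It is non-zero at the spectra of generic parameters, hence almost everywhere. We assume that it is non-zero.

Diagonalise $X_0$ by a real orthogonal transformation. Then $\mathrm{diag}(z)$ becomes a symmetric unitary matrix $U$, and $(u_1,\ldots,u_N)$ becomes a vector $v$, with
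\[
XU+UX=vv^T,\qquad U\bar v=v .
\]
As $U_{nm}=v_nv_m/(x_n+x_m)$ is invertible, the $x_m$ are distinct and all $v_m\neq0$. The relation $U^\dagger XU=-X+\bar vv^T$ implies
\[
\prod_m\frac{t+x_m}{t-x_m}=1+\sum_m\frac{|v_m|^2}{t-x_m}.
\]
By \eqref{fractions}, $|v_m|^2=L_m^2$. Positivity of these numbers forces the alternation of signs \eqref{order}, and $x_1=1$. Writing $v_m=e^{i\Phi_m/2}L_m$, we have found parameters for which $B$ has the spectrum $z$.

Let $\tilde W$ be the characteristic polynomial of the corresponding $B'$, and let $W(t)=\prod_j(t-w_j)$. Equation \eqref{rankone} at $t=z_a$ gives
\[
(-1)^{N-1}\tilde W(-z_a)\prod_b(z_a+z_b)=u_a^2\,\tilde W(z_a)\prod_{b\neq a}(z_a-z_b).
\]
The same equation holds for $W$, by the definition of $u_a$. Thus the odd polynomial $W(t)\tilde W(-t)-W(-t)\tilde W(t)$, of degree at most $2N-2$, has the $2N$ zeros $\pm z_a$. It vanishes identically. Since $W(t)$ and $W(-t)$ are coprime, $\tilde W=W$.

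Non-generic parameters form a null set, and the spectra depend smoothly on the parameters where they are simple. So the excluded configurations form a null set as well.

\emph{Three determinants.} Here products over $m$ run from $2$ to $N$. Apply Cauchy's formula to $X'$, written in the form \eqref{dual}, and use \eqref{r}. This gives
\begin{equation}
\prod_m|x_m|=\frac{\Delta_+(z,w)}{\Delta_-(z,w)} .
\label{det1}
\end{equation}

Since $L_1^2=2\prod_m(1+x_m)/(1-x_m)$, the determinant of the square matrix $[v\,|\,Y]$ has modulus
\[
L_1\prod_m\sqrt{1-x_m^2}=\sqrt2\prod_m(1+x_m).
\]
In the eigenbases this matrix is $[u_a\,|\,u_au'_j/(z_a+w_j)]$. Its determinant has modulus
\[
\frac{\Delta_-(z)\Delta_-(w)}{\Delta_+(z,w)}\prod_{a=1}^Mr_a .
\]
Inserting \eqref{r} one gets
\begin{equation}
\prod_m(1+x_m)=2^{N-1}\frac{\Delta_+(z)\Delta_+(w)}{\Delta_-(z,w)} .
\label{det2}
\end{equation}

Now replace the column $v$ by the eigenvector $\psi_1$ of $U$. In the original basis the modulus of the determinant is multiplied by $|\psi_1(1)|/L_1$. In the eigenbases the determinant becomes the Cauchy minor without the row $a=1$. Comparison of the two expressions gives
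\begin{equation}
\frac{\psi_1(1)^2}{L_1^2}=\frac{\prod_j|z_1+w_j|^2}{r_1^2\prod_{b>1}|z_1-z_b|^2}=\frac12\,\frac{\prod_j|z_1^2-w_j^2|}{\prod_{b>1}|z_1^2-z_b^2|} .
\label{det3}
\end{equation}

\emph{Jacobian.} The variables are changed in three steps.

First consider $B'$ alone. First-order perturbation theory for $U'$, and for $X'$ in the form \eqref{dual}, gives
\[
\frac{\partial\varphi_j}{\partial\Phi_m}\Big|_{x}=A_{jm}=\frac{\partial\ln|x_m|}{\partial\ln r_j'^2}\Big|_{\varphi}.
\]
Passing through the variables $(x,\varphi)$, the two factors $|\det A|$ cancel:
\[
\prod_m\frac{dx_m}{|x_m|}\,d\Phi_m=\prod_jd\ln r_j'^2\,d\varphi_j .
\]
This is the volume-preserving property of Ruijsenaars' map \cite{ruijsenaars}.

Second, with the other parameters fixed, $d\theta_1=\psi_1(1)^2\,d\Phi_1$.

Third, fix $\theta_1$ and $\varphi$. By \eqref{r},
\[
\frac{\partial\ln r_j'^2}{\partial\theta_a}=\frac1{\sin(\varphi_j-\theta_a)}=\frac{2iz_aw_j}{w_j^2-z_a^2},\qquad a=2,\ldots,N .
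\]
The determinant of this matrix is again of Cauchy type. The factor \eqref{det3} supplies exactly the terms with $z_1$ that are missing from it. Altogether
\[
\prod_m\frac{dx_m}{|x_m|}\,d^N\Phi=\frac{2^N}{L_1^2}\,\frac{\Delta_+(z)\Delta_+(w)}{\Delta_+(z,w)}\;\mathcal C(z,w)\,d^N\theta\,d^{N-1}\varphi .
\]
By \eqref{det1} and \eqref{det2} the factor in front of $\mathcal C$ equals
\[
\frac2{L_1^2}\prod_m\frac{1+x_m}{|x_m|}=\prod_m\frac{1-x_m}{|x_m|}.
\]
This is \eqref{key}.

\section{Asymptotic estimates}\label{estimates}

\emph{The weight on the contour.} In \eqref{finite} take the circle $|\lambda|=\Lambda$, where $\Lambda$ is a half-integer and $\pi\Lambda/2=N+O(1)$. By the reflection formula
\[
F(\lambda)=\frac{\sin(\pi\lambda/2)}{\sqrt\pi}\,\frac{\Gamma(\lambda/2)}{\Gamma(\frac{1+\lambda}2)}=\frac{\cos(\pi\lambda/2)}{\sqrt\pi}\,\frac{\Gamma(\frac{1-\lambda}2)}{\Gamma(1-\frac\lambda2)} .
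\]
Use the first form in the right half-plane and the second in the left one. Stirling's formula shows that $|F|\le C\Lambda^{-1/2}e^{\pi|\mathrm{Im}\,\lambda|/2}$ on the whole circle. For $\lambda=i\Lambda e^{i\omega}$ with $|\omega|\le\pi/4$ it gives
\[
F(\lambda)=\frac{e^{i\pi/4-i\omega/2}}{\sqrt{2\pi\Lambda}}\exp\Big(\frac{\pi\Lambda}2e^{i\omega}\Big)\big(1+O(1/N)\big).
\]
By Laplace's method the neighbourhood of $\omega=0$ contributes to $F_{N-1}$ the amount
\[
\frac{e^{i\pi/4}\,i^{1-N}}{\sqrt{2\pi\Lambda}}\,\frac{(\pi/2)^{N-1}}{(N-1)!}\,(1+o(1)).
\]
The neighbourhood of $-i\Lambda$ contributes the complex conjugate. They do not cancel, as $2|\mathrm{Re}(e^{i\pi/4}i^{1-N})|=\sqrt2$ for every $N$. Thus
\begin{equation}
Z_N=|F_{N-1}|\sim\frac{(\pi/2)^{N-1}}{(N-1)!\,\sqrt{2N}} .
\label{Z}
\end{equation}
So \eqref{finite} is an average of $\det K_\lambda$ with a complex weight of total mass $1$. The modulus of its density is at most $C\sqrt N e^{-cN\omega^2}$, where $\omega$ is now the angle to the nearer of the points $\pm i\Lambda$.

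\emph{The kernel.} Let $\theta$ stay away from $\pi$, and consider the unfolded kernel $2\pi K_\lambda(\theta)/N$.

On the whole contour it is $O(\ln N)$. For $k\le2\Lambda$ this follows from $|\lambda\pm k|\geq|\Lambda-k|$. For $k>2\Lambda$ the first term of \eqref{split} is summed absolutely and the second by parts. Hence the arcs $|\omega|>\pi/4$ are negligible.

For $|\omega|\le\pi/4$ one has $|\lambda^2-k^2|\ge(\Lambda^2+k^2)/\sqrt2$. The sequences $\lambda^2/(\lambda^2-k^2)$ and $\lambda k/(\lambda^2-k^2)$ then have uniformly bounded total variation. After summation by parts, the second term of \eqref{split} contributes $O(1/N)$ to the unfolded kernel. The contribution of the first term is bounded, and it is also $O(1/(N|1-e^{i\theta}|))$. So the unfolded kernel tends to zero between separated windows.

For $\theta=2\pi s/N$ the first term gives a Riemann sum. When $N\to\infty$ and $\omega\to0$ it converges to $K(s)$, uniformly for bounded $s$. Together with the bound on the weight, this proves both limits used in Section~\ref{limit}.

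\emph{Comparison of the two ensembles.} Let $\nu_N$ be the distribution of coordinates with $\alpha_1=0$ and with $N-1$ independent uniform angles $\alpha_2<\ldots<\alpha_N$. Its density is
\[
(N-1)!\,(2/\pi)^{N-1}\prod_{m\geq2}(1-x_m^2)^{-1/2}.
\]
By \eqref{Z},
\[
\frac{d\mu_N}{d\nu_N}=(1+o(1))\sqrt{2N}\,\eta,\qquad \eta=\tan\frac{\alpha_2}2\cot\frac{\alpha_3}2\tan\frac{\alpha_4}2\cdots ,
\]
where the factor $1+o(1)$ is not random.

The quantity $-\ln\eta$ is the integral of $1/\sin\alpha$ over those $\alpha<\pi/2$ that exceed an odd number of the angles $\alpha_2,\ldots,\alpha_N$. Under $\nu_N$ a given $\alpha$ has this property with probability
\[
\tfrac12\big[1-(1-4\alpha/\pi)^{N-1}\big].
\]
For $\alpha\le\pi/4$ this is at most $\min(1/2,\,2N\alpha/\pi)$. Therefore the mean of $-\ln\eta$ is at most $\frac12\ln N+C$. It follows that the relative entropy $H_N=\int\ln(d\nu_N/d\mu_N)\,d\nu_N$ is bounded.

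For any event $E$, which may also involve the phases, the entropy inequality gives
\[
\nu_N(E)\,\ln\frac1{\mu_N(E)}\le H_N+\ln2 .
\]
So $\mu_N(E_N)\to0$ implies $\nu_N(E_N)\to0$.

Finally, in ensemble II condition on $\alpha_1=\alpha$. Before ordering, the ratios $p_m=|x_m|/x_1$, $m\geq2$, are independent with density
\[
\frac{\cos\alpha}{(\pi/2-\alpha)\sqrt{1-p^2\cos^2\alpha}}\le\frac1{(\pi/2-\alpha)\sqrt{1-p^2}} .
\]
The conditional distribution of the rescaled coordinates is thus at most $(1-2\alpha/\pi)^{1-N}\nu_N$. Since $N\alpha_1$ is bounded in probability, the probability of $E_N$ tends to zero in ensemble II as well.

\end{document}
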